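\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gG}{\mathfrak g}\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}\newcommand{\lL}{\mathfrak l}
\newcommand{\nn}{\mathfrak n}\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}\newcommand{\sS}{\mathfrak s}
\newcommand{\zz}{\mathfrak z}\newcommand{\WW}{\mathcal W}
\newcommand{\so}{\mathrm{so}}\newcommand{\sL}{\mathrm{sl}}
\newcommand{\ad}{\mathrm{ad}\,}\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Root Fernando--Kac subalgebras of finite type:\\ counterexamples to Penkov's conjecture\\ and a corrected classification}
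\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Penkov conjectured that a root subalgebra of a simple Lie algebra $\gG$ is a Fernando--Kac subalgebra of finite type exactly when it satisfies a cone condition and a centralizer condition. Milev gave a proof for $\gG\not\simeq E_8$. We show that the conjecture, and with it Milev's theorem, is false for $F_4$ and for $\so(2n+1)$, $n\ge5$. We find the missing third condition and prove that the three conditions together are necessary and sufficient for all simple $\gG\not\simeq E_8$. For $E_8$ we prove sufficiency and part of necessity, and we disprove the combinatorial conjecture by which Milev proposed to finish this case.
\end{abstract}

\section{Introduction}

Let $M$ be a module over a complex simple Lie algebra $\gG$. The elements acting locally finitely on $M$ form a subalgebra $\gG[M]$, by \cite{F,K}. A subalgebra $\lL$ is a \emph{Fernando--Kac subalgebra of finite type} if $\lL=\gG[M]$ for a simple $M$ in which every simple finite-dimensional $\lL$-module has finite multiplicity. It is a \emph{root subalgebra} if it contains a Cartan subalgebra.

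The root subalgebras of finite type were determined for $\sL(n)$ by Penkov, Serganova and Zuckerman \cite{PSZ}. An existence theorem for reductive ones was obtained in \cite{PS}; it leaves out the types $B_n$ and $F_4$ (see \cite[Proposition 3]{PZ}). Penkov conjectured a criterion for all types, and the main theorem of Milev \cite[Theorem 3.2]{M} asserts this criterion for $\gG\not\simeq E_8$.

We show that the criterion is false, and we replace it by a correct one (Theorem \ref{main}). The construction in \cite[Section 6]{M} induces from a Levi subalgebra of $\gG$, and identifies its roots with roots of a certain centralizer. In the presence of short roots the Levi subalgebra can be larger: it can contain $\so(7)$ while the centralizer contains only $\so(6)\simeq\sL(4)$. The module to be induced then does not exist. We determine what happens in all such cases. In some of them there is no module of finite type at all. In the others there is one, and it comes from an exceptional $\so(9)$-module.

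The proof of necessity in \cite{M} also has a gap, because \cite[Lemma 4.3]{M} is false (Remark \ref{gap}). Section \ref{cone} gives a new proof, which keeps the combinatorial results of \cite{M}. Section \ref{short} proves that the new condition is necessary. It contains the counterexamples and uses nothing from \cite{M}. Section \ref{constr} constructs the modules, and Section \ref{proof} completes the proof of the theorem.

We do not settle whether the cone condition is always necessary in $E_8$. Section \ref{e8} shows that the approach to this question proposed in \cite{M} cannot succeed.

\section{Preliminaries}

Fix a Cartan subalgebra $\hh$, with root system $\Delta$ and root vectors $e_\alpha\in\gG^\alpha$. Long roots satisfy $\ip\alpha\alpha=2$. Two roots are \emph{strongly orthogonal} if neither their sum nor their difference lies in $\Delta\cup\{0\}$. We write $\lL=\kk\ltimes\nn$ for a subalgebra containing $\hh$, with reductive part $\kk\supset\hh$ and nilradical $\nn$. We put $\kk_{ss}=[\kk,\kk]$ and fix positive roots $\Delta^+(\kk)$. Dominance always refers to $\Delta^+(\kk)$, and $V(\mu)$ is the simple $\kk$-module of highest weight $\mu$.

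A root $\alpha\notin\Delta(\kk)$ is \emph{singular} if $\alpha+\gamma\notin\Delta$ for all $\gamma\in\Delta^+(\kk)$. It is then the highest weight of a simple $\kk$-submodule $V_\alpha\subset\gG$, and $\gG=\kk\oplus\bigoplus V_\alpha$. Let $\Sigma$ be the set of singular roots outside $\Delta(\nn)$. A \emph{relation of length $r$} is an equality
\[
\alpha_1+\dots+\alpha_r=\beta_1+\dots+\beta_s,\qquad \alpha_i\in\Sigma,\quad \beta_j\in\Delta(\nn),\quad s\ge1 .
\]
Since $\Delta(\nn)$ is closed, there are no relations of length $1$.

We use the following standard facts.
\begin{itemize}
\item A root vector acts on a simple module either injectively or locally nilpotently.
\item A simple module has finite type over $\lL\subset\gG[M]$ if and only if it is a semisimple $\kk$-module with finite multiplicities \cite[Theorem 3.1]{PSZ}.
\item Call a simple weight module with finite-dimensional weight spaces \emph{cuspidal} if all root vectors act injectively. A reductive Lie algebra has a cuspidal module if and only if its simple factors are of types $A$ and $C$ \cite{F,BL}.
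\item If $\lL$ is of finite type and $\kk=\hh$, then $\nn$ is the nilradical of a parabolic subalgebra \cite{F}, \cite[Proposition 3.2]{PSZ}. In particular there are no relations.
\end{itemize}

We also use the combinatorial part of \cite{M}. For $F_4$, $E_6$ and $E_7$ it was established there by computer.

\begin{prop}[Milev]\label{milev}\leavevmode
\begin{itemize}
\item[(a)] If there is a relation of length $2$, then there is one in which $e_{\alpha_1},e_{\alpha_2}$ normalize $\nn$ and no two $\beta_j$ add up to a root.
\item[(b)] Let $\gG\not\simeq E_8$, and let $\kk\ne\hh$ if $\gG\simeq G_2$. If there is a relation, then one of the following holds.
\begin{itemize}
\item[(i)] There are a $\kk$-stable subalgebra $\nn'\subset\nn$ and a relation $\alpha_1+\alpha_2=\sum b_j\beta_j$ such that $e_{\alpha_1},e_{\alpha_2}$ normalize $\nn'$. Here the $b_j$ are positive integers, and the $\beta_j\in\Delta(\nn')$ are pairwise strongly orthogonal, and long if $\gG\simeq G_2$.
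\item[(ii)] $\gG\simeq E_6$ or $E_7$, and there is a relation $\alpha_1+\alpha_2+\alpha_3=\beta_1+\beta_2+\beta_3$ in which the $e_{\alpha_i}$ normalize $\nn$ and
\begin{equation}\label{gram}
\ip{\alpha_i}{\alpha_j}=\ip{\beta_i}{\beta_j}=\ip{\alpha_i}{\beta_i}=0,\qquad\ip{\alpha_i}{\beta_j}=1\qquad(i\ne j).
\end{equation}
\end{itemize}
\end{itemize}
\end{prop}
Part (a) is \cite[Proposition 5.3]{M}. Part (b) collects \cite[5.5--5.10 and Section 5.4.1]{M}.

\section{Statement of the result}

Let $C(\cdot)$ and $N(\cdot)$ denote centralizer and normalizer. Let $\sS$ be the $\hh$-stable Levi subalgebra of $C(\kk_{ss})\cap N(\nn)$. Its roots are the $\alpha$ strongly orthogonal to $\Delta(\kk)$ for which $e_{\pm\alpha}$ normalize $\nn$. We call $\lL$ \emph{critical} if $\Delta(\sS)$ contains the long roots of a subsystem $\Delta'\subset\Delta$ of type $B_3$.

\begin{defi}\leavevmode
\begin{itemize}
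\item[(a)] \emph{Cone condition} (Penkov): the cones spanned by $\Sigma$ and by $\Delta(\nn)$ meet only in $0$. Equivalently, there are no relations.
\item[(b)] \emph{Centralizer condition} (Penkov): the simple factors of $\sS$ are of types $A$ and $C$.
\item[(c)] \emph{Short root condition}: if $\lL$ is critical, then $\gG$ is of type $B$, and either $\kk$ has at least two positive short roots, or the orthogonal projection onto $(\Delta')^\perp$ maps $\Delta(\nn)$ into itself.
\end{itemize}
\end{defi}

\begin{theo}\label{main}
Let $\lL$ be a root subalgebra of a simple Lie algebra $\gG\not\simeq E_8$. Then $\lL$ is a Fernando--Kac subalgebra of finite type if and only if it satisfies the cone, centralizer and short root conditions.

For $\gG\simeq E_8$ the conditions are sufficient. They are also necessary, except possibly when relations exist and all of them have length at least $3$.
\end{theo}

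Penkov's conjecture is the same equivalence without (c). Condition (c) is empty outside types $B$ and $F_4$. The following subalgebras satisfy (a) and (b) but not (c), so they are counterexamples.

\begin{example}\label{exF}
Let $\gG=F_4$, and let $\lL=\kk$ have roots $\pm\eps_0$, with $\eps_0$ short. Then $\nn=0$, and $\sS\simeq\sL(4)$ has roots $\pm\eps_i\pm\eps_j$, $1\le i<j\le3$.
\end{example}

\begin{example}\label{exB}
Let $\gG=\so(2n+1)$, $n\ge5$, with coordinates $\eps_0,\dots,\eps_{n-1}$. Put
\[
\Delta(\kk)=\{\pm\eps_0\},\qquad\Delta(\nn)=\{\eps_j\pm\eps_i : j\ge4,\ 1\le i<j\}.
\]
Again $\sS\simeq\sL(4)$. The functional with values $(-n,0,0,0,1,2,\dots,n-4)$ on the $\eps_i$ is positive on $\Delta(\nn)$ and non-positive on $\Sigma$, so (a) holds. The root $\eps_4+\eps_1$ projects to $\eps_4\notin\Delta(\nn)$, so (c) fails.
\end{example}

The next lemma describes the critical subalgebras.

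\begin{lemma}\label{H}
Assume the cone condition.
\begin{itemize}
\item[(a)] $\Delta(\sS)$ is the set of roots strongly orthogonal to $\Delta(\kk)$ and not in $\pm\Delta(\nn)$. There is $H\in\hh$, integral on $\Delta$, which is positive on $\Delta(\nn)$, negative on $\Delta^+(\kk)$ and on $\Sigma\setminus\Delta(\sS)$, and vanishes exactly on the roots in the span of $\Delta(\sS)$.
\item[(b)] Assume also the centralizer condition, and put $\mm=C(H)$. If $\lL$ is not critical, the simple factors of $\mm$ are of types $A$ and $C$. If $\lL$ is critical, then either $\lL$ is conjugate to Example \ref{exF}, or $\gG$ is of type $B$, $\kk$ has short roots, and $\mm$ has one factor $\so(7)$ and otherwise factors of type $A$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\Delta_0$ be the set described. Choose $H$ positive on $\Delta(\nn)$ and non-positive on $\Sigma$. Both properties survive when $H$ is replaced by its antidominant conjugate under the Weyl group of $\kk$. Now subtract a small positive multiple of the sum of the positive coroots of $\kk$. Then $H$ is negative on $\Delta^+(\kk)$, and on all $\alpha\in\Sigma$ not orthogonal to $\Delta(\kk)$.

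If $\alpha\in\Sigma$ is orthogonal to $\Delta(\kk)$, then $e_{\pm\alpha}$ commute with $\kk_{ss}$. Either $-\alpha\in\Delta(\nn)$ and $\alpha(H)<0$, or $\alpha\in\Delta_0$. In the latter case $\pm\alpha\in\Sigma$, so $\alpha(H)=0$. A generic rational perturbation of $H$ inside the annihilator of $\Delta_0$, suitably scaled, has the required properties with $\Delta_0$ in place of $\Delta(\sS)$.

If $\alpha\in\Delta_0$ and $\beta\in\Delta(\nn)$ is singular, then $[e_\alpha,V_\beta]$ is $0$ or $V_{\alpha+\beta}$. The latter lies in $\nn$, since $(\alpha+\beta)(H)>0$. So $e_\alpha$ normalizes $\nn$. If $\alpha\in\Delta(\nn)$, then $e_{-\alpha}$ does not normalize $\nn$. Hence $\Delta_0=\Delta(\sS)$.

(b) The roots of $\mm$ are orthogonal to $\Delta(\kk)$, and orthogonal roots are strongly orthogonal if one of them is long. If $\kk$ has no short roots, then $\Delta(\mm)=\Delta(\sS)$, and $\lL$ is not critical.

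Otherwise $\mm$ is a proper Levi subalgebra of a non-simply-laced algebra. So its factors are of type $A$, $C$, or $B_r$ with $r\ge3$, and the last type occurs exactly when $\lL$ is critical. In $B_n$ and $F_4$ two orthogonal short roots add up to a root. So a factor $B_r$ meets $\Delta(\sS)$ in $D_r$, and the centralizer condition forces $r=3$. In $F_4$ this gives $\Delta(\kk)=\{\pm\eps_0\}$, with $H$ a negative multiple of the coroot of $\eps_0$. Then $H$ is non-positive on all singular roots, so $\nn=0$.
\end{proof}

\section{Necessity of the cone condition}\label{cone}

As in \cite{PSZ,M}, we exploit root vectors that normalize $\nn$. The step from there to infinite multiplicity needs a new argument.

\begin{remark}\label{gap}
Suppose that $\omega$ is a sum of strongly orthogonal roots of $\nn$. Then \cite[Lemma 4.3]{M} claims that, for large $t$, an $\nn$-invariant $\kk$-highest vector of weight $\lambda+t\omega$ forces $\lambda$ to occur as a $\kk$-highest weight. Take $\gG=\sL(4)$, $\Delta(\kk)=\{\pm(\eps_1-\eps_2)\}$, $\Delta(\nn)=\{\eps_i-\eps_j:i\le2<j\}$, $\lambda=0$ and $\omega=\eps_1+\eps_2-\eps_3-\eps_4$. Among the forms of degree $4t$ on $\CC^4$, the form $(x_3x_4)^{2t}$ is such a vector. The zero weight space is spanned by $(x_1x_2x_3x_4)^t$, which is not $\kk$-invariant.
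\end{remark}

\begin{lemma}\label{quad}
Let $M\neq0$ be a $\gG$-module that is $\kk$-semisimple with finite multiplicities. Let $\nn'$ be a $\kk$-stable nilpotent subalgebra, spanned by root spaces outside $\kk$, which acts locally nilpotently on $M$. Let $\alpha_1,\alpha_2$ be singular roots such that $|\alpha_2|\le|\alpha_1|$ and $e_{\alpha_2}$ normalizes $\nn'$. Suppose $\alpha_1+\alpha_2=\sum b_j\beta_j$, with $b_j,\beta_j$ as in Proposition \ref{milev}(b)(i). Then $e_{\alpha_1}$ and $e_{\alpha_2}$ are not both injective on $M$.
\end{lemma}
\begin{proof}
Suppose they are. Put $V=V_{\alpha_2}$, and let $V^*\subset\gG$ be the sum of the opposite root spaces. Then $V$ normalizes $\nn'$ and $V\cap\nn'=0$. In particular $\alpha_2\ne\pm\beta_j$, and $-\beta_j$ is not a weight of $V^*$. Put $\pi=\prod_j(\ad e_{\beta_j})^{b_j}$. We first establish three facts.

(1) \emph{$(\ad e_{\beta_j})^{b_j+1}V^*=0$.} The square of $\ad e_{\beta_j}$ already kills $V^*$ if $\beta_j$ is long or $\alpha_2$ is short, and the cube does so in the remaining case. In that case $\alpha_1,\alpha_2$ are long and $\beta_j$ is short. Reducing modulo the lattice spanned by the long roots shows that $b_j$ is even. Indeed, in $B_n$ and $F_4$ at most one $\beta_j$ is short, and in $C_n$ the short $\beta_j$ involve disjoint sets of coordinates.

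(2) \emph{$\pi(e_{-\alpha_2})$ is a non-zero multiple of $e_{\alpha_1}$.} The only roots in $\sum\ZZ\beta_j$ are the $\pm\beta_j$. So the root spaces with roots in $-\alpha_2+\sum\ZZ\beta_j$ form a module over the commuting copies of $\sL(2)$ attached to the $\beta_j$. Its weights have multiplicity one and lie in one coset of the root lattice, so it is irreducible. This gives the claim.

(3) \emph{$\pi$ kills the other root spaces of $V^*$.} It suffices to show that $\alpha_1+\Gamma\notin\Delta\cup\{0\}$ when $\Gamma\ne0$ is a sum of positive roots of $\kk$. Take a counterexample of least height. As $\ip{\alpha_1+\Gamma}\Gamma>0$, some simple root $\gamma$ occurring in $\Gamma$ has $\ip{\alpha_1+\Gamma}\gamma>0$. Then $\alpha_1+\Gamma-\gamma\in\Delta\cup\{0\}$, so $\Gamma=\gamma$. This contradicts the singularity of $\alpha_1$.

Now let $w_i$ and $f_i$ be dual weight bases of the Cartan components of $S^tV$ and $S^tV^*$. Regard them as elements of $U(\gG)$ by symmetrization. Then $D_t=\sum f_iw_i$ commutes with $\kk$. Take a non-zero $v\in M^{\nn'}$ lying in one $\kk$-isotypic component. All the $D_tv$ lie in this finite-dimensional component, so $u_t=\prod e_{\beta_j}^{b_jt}$ kills $D_tv$ for large $t$. Since $w_iv\in M^{\nn'}$,
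\[
0=u_tD_tv=\sum_i(\ad u_t)(f_i)\,w_iv .
\]
By (1), $\ad u_t$ acts on $S^tV^*$ as a positive multiple of $S^t\pi$. By (2) and (3), the sum is a non-zero multiple of $e_{\alpha_1}^te_{\alpha_2}^tv$. This contradicts injectivity.
\end{proof}

\begin{lemma}\label{top}
Let $\gG$ be simply laced, and suppose there is no relation of length $2$. In a relation $\alpha_1+\alpha_2+\alpha_3=\beta_1+\beta_2+\beta_3$ satisfying \eqref{gram}, the $\beta_i$ are singular.
\end{lemma}
\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ consider the root
\[
\delta_i=\alpha_j+\alpha_k-\beta_i=\beta_j+\beta_k-\alpha_i .
\]
It is not in $\Delta(\nn)$ or in $\Sigma$, as either would give a relation of length $2$. It is not in $\Delta(\kk)$, since then $\alpha_i=\beta_j+(\beta_k-\delta_i)$ would be a relation. So some $\gamma\in\Delta^+(\kk)$ has $\ip\gamma{\delta_i}=-1$. Every such $\gamma$ is orthogonal to $\alpha_j,\alpha_k$ and has $\ip\gamma{\beta_i}=1$. Let $\Gamma_i$ be one of greatest height.

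We claim that $\delta_i+\Gamma_i\in\Sigma$. Otherwise some $\gamma\in\Delta^+(\kk)$ has $\ip\gamma{\delta_i+\Gamma_i}=-1$. By maximality, $\ip\gamma{\Gamma_i}=0$ and $\ip\gamma{\delta_i}=-1$. Then $2\beta_i-\alpha_j-\alpha_k-\Gamma_i-\gamma$ has norm zero, and $\alpha_j+\alpha_k=(\beta_i-\Gamma_i)+(\beta_i-\gamma)$ is a relation of length $2$.

If $\ip{\Gamma_i}{\beta_j}=-1$, then $(\delta_i+\Gamma_i)+\alpha_i=(\beta_j+\Gamma_i)+\beta_k$ is a relation of length $2$. If $\ip{\Gamma_i}{\beta_j}=1$, then $\ip{\Gamma_i}{\delta_k}=2$, whereas $\delta_k\notin\Delta(\kk)$. So $\Gamma_i$ has product $1$ with $\alpha_i$ and $\beta_i$, and is orthogonal to the other four roots of the relation.

The vectors $\eta_i=\alpha_i+\beta_i-\Gamma_i$ are roots, and $\ip{\eta_i}{\eta_j}=2+\ip{\Gamma_i}{\Gamma_j}$. If $\ip{\Gamma_i}{\Gamma_j}=-1$, the root $\Gamma_i+\Gamma_j$ of $\kk$ has product $2$ with $\delta_k$, which is impossible. So the $\Gamma_i$ are orthogonal and $\eta_1=\eta_2=\eta_3$.

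Suppose now that $\ip\gamma{\beta_1}=-1$ for some $\gamma\in\Delta^+(\kk)$. As $\alpha_2-\beta_1$ and $\alpha_3-\beta_1$ are roots outside $\Delta(\kk)$, $\gamma$ is orthogonal to $\alpha_2,\alpha_3$. By the relation we may assume $\ip\gamma{\beta_2}=1$. Then $\eta_1=\eta_2$ gives
\[
\ip\gamma{\Gamma_2}-\ip\gamma{\Gamma_1}=2-\ip\gamma{\alpha_1}.
\]
If $\ip\gamma{\alpha_1}=0$, put $\gamma'=\gamma+\Gamma_1-\Gamma_2$. If $\ip\gamma{\alpha_1}=1$, then $\ip\gamma{\Gamma_1}=-1$ would force $\alpha_1=\gamma+\Gamma_1$; so $\ip\gamma{\Gamma_2}=1$, and we put $\gamma'=\gamma-\Gamma_2$. In both cases $\gamma'\in\Delta(\kk)$ has product $1$ with $\alpha_1$ and $-1$ with $\alpha_2$. This is impossible, since both are dominant.
\end{proof}

\begin{lemma}\label{cas}
Let $\gG$ be simply laced, let $\beta_1,\beta_2,\beta_3\in\Delta(\nn)$ be singular and pairwise orthogonal, and let $\omega$ be their sum. Suppose that a $\kk$-semisimple $\gG$-module $M$ has, for every $t\ge0$, a non-zero $\nn$-invariant $\kk$-highest vector of weight $\lambda+t\omega$. Then $V(\lambda)$ has infinite multiplicity in $M$.
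\end{lemma}
\begin{proof}
The $\beta_j$ and the negatives of the simple roots of $\kk$ lie in an open half-space and have pairwise non-positive products. So they are the simple roots of a reductive subalgebra $\gG'$, which has a parabolic subalgebra $\kk\ltimes\nn'$ with $\nn'\subset\nn$. Order $\gG'$ by $\Delta^+(\kk)\cup\Delta(\nn')$, and let $\rho$ be the half-sum of these roots.

Let $M_t$ be the parabolic Verma module induced from $V(\lambda+t\omega)$. Its simple quotient $L_t$ is a subquotient of $M$, and the $L_t$ are pairwise non-isomorphic. It suffices to show that $V(\lambda)$ occurs in $L_t$ for large $t$. It occurs in $M_t$, because $V(\lambda+t\omega)\subset V(\lambda)\otimes S(\nn')$.

Suppose that it occurs in a composition factor of highest weight $\Lambda\ne\lambda+t\omega$. Then $\Lambda-\lambda$ is a weight of $S(\nn')$. Thus $\Lambda=\lambda+\sum d_j\beta_j-\Gamma$, where $\Gamma$ is a sum of positive roots of $\kk$, $0\le d_j\le t$, and not all $d_j$ equal $t$. Take real parts of all weights. Since $\Lambda+\rho$ is dominant and the $\beta_j$ are orthogonal,
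\[
|\Lambda+\rho|\le\Big|\lambda+\rho+\sum d_j\beta_j\Big|<|\lambda+\rho+t\omega|
\]
as soon as $t>\max_j|\ip{\lambda+\rho}{\beta_j}|$. This contradicts the equality of the Casimir eigenvalues.
\end{proof}

\begin{prop}\label{nec}
If $\lL$ is a Fernando--Kac subalgebra of finite type, there is no relation when $\gG\not\simeq E_8$, and no relation of length $2$ when $\gG\simeq E_8$.
\end{prop}
\begin{proof}
Let $M$ be simple of finite type with $\gG[M]=\lL$. Every $e_\alpha$, $\alpha\in\Sigma$, is injective on $M$.

Let $\gG$ be simply laced, and take a relation as in Proposition \ref{milev}(a). If two of its $\beta_j$ had positive product, then $\ip{\alpha_1+\alpha_2}{\beta_j}\ge3$, which would force $\beta_j\in\{\alpha_1,\alpha_2\}$. So the $\beta_j$ are pairwise orthogonal, contradicting Lemma \ref{quad}. Hence there is no relation of length $2$.

Now let $\gG\not\simeq E_8$. The case $\kk=\hh$ is known, so Proposition \ref{milev}(b) applies. Lemma \ref{quad} excludes (i). In case (ii), let $v\ne0$ be an $\nn$-invariant $\kk$-highest vector. By Lemma \ref{top}, the vectors $(e_{\alpha_1}e_{\alpha_2}e_{\alpha_3})^tv$ satisfy the hypotheses of Lemma \ref{cas}. This contradicts finite type.
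\end{proof}

\section{Necessity of the short root condition}\label{short}

In this section $\lL$ is critical and satisfies the cone and centralizer conditions, and $M$ is simple of finite type with $\gG[M]=\lL$. Choose coordinates so that the long roots of $\Delta'$ are $\pm\eps_i\pm\eps_j$, $1\le i<j\le3$. They generate $\so(6)\subset\sS$. Put $\zz=C(\so(6))$ and $\kk'=\kk\cap\zz$, so that $\kk=(\hh\cap\so(6))\oplus\kk'$.

Let $\theta=\eps_1+\eps_2$. Let $E$ be the sum of the root spaces $\gG^\delta\not\subset\so(6)$ with $\ip\delta\theta=1$. It is $\zz$-stable, and $[x,y]=\sigma(x,y)e_\theta$ defines a symplectic form $\sigma$ on it. Let $\WW(E)$ be the corresponding Weyl algebra. The root vectors of $\theta$, $\eps_1+\eps_3$ and $\eps_2+\eps_3$ commute with each other, with $E$ and with $\zz$. Hence
\[
N=M\big/\big((e_\theta-1)M+(e_{\eps_1+\eps_3}-1)M+(e_{\eps_2+\eps_3}-1)M\big)
\]
is a $\WW(E)$-module with a compatible action of $\zz$.

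\begin{lemma}\label{coinv}
$N$ is non-zero and is $\kk'$-semisimple with finite multiplicities. An element of $\zz$ that is injective on $M$ is injective on $N$.
\end{lemma}
\begin{proof}
The root vectors of $\so(6)$ are injective on $M$ and commute with $\kk'$. As the $\kk$-isotypic components are finite-dimensional, these root vectors are bijective. The weights of $\hh\cap\so(6)$ on $M$ fill finitely many cosets of the root lattice of $\so(6)$, and our three roots are a basis of this lattice. So, as a $\zz$-module, $N$ is isomorphic to the sum of one $\hh\cap\so(6)$-weight space of $M$ from each coset. All assertions follow.
\end{proof}

\subsection{The algebra $F_4$}

\begin{prop}\label{F4}
The subalgebra of Example \ref{exF} is not a Fernando--Kac subalgebra of finite type.
\end{prop}
\begin{proof}
Here $\kk'\simeq\sL(2)$. The roots of $E$ are $\eps_i$ and $\eps_i\pm\eps_0$ for $i=1,2$, and $\frac12(\eps_1+\eps_2\pm\eps_3\pm\eps_0)$. So $\dim E=10$, and each of the weights $0,\pm1,\pm2$ of $\sL(2)$ occurs twice. Identify $E^*$ with $E$.

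Let $N'$ be the $\WW(E)$-module generated by a non-zero finite-dimensional $\kk'$-submodule of $N$, with the filtration by degree. Let $Y\subset E$ be the support of $\mathrm{gr}\,N'$. An $\sL(2)$-invariant homogeneous polynomial of positive degree preserves the finite-dimensional isotypic components of $\mathrm{gr}\,N'$ and raises degrees. It is therefore nilpotent on $\mathrm{gr}\,N'$ (cf.\ \cite{Pe}). Hence $Y$ lies in the null cone $SL(2)\cdot E_{>0}$, where $E_{>0}$ is the sum of the positive weight spaces. The null cone is irreducible, of dimension at most $4+1=5$.

By Gabber's theorem \cite{G}, $Y$ is coisotropic, so $\dim Y\ge5$. Thus $Y$ is the whole null cone and is Lagrangian. But the tangent space at a general $p\in E_{>0}$ contains $E_{>0}$ and $[e_{-\eps_0},p]$. The latter vector has a non-zero component of weight $-1$, so it is not $\sigma$-orthogonal to $E_{>0}$. This is a contradiction.
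\end{proof}

\subsection{Type $B$}

\begin{prop}\label{B}
Let $\gG$ be of type $B$, and let $\pm\eps_0$ be the only short roots of $\kk$. Then the projection onto $(\Delta')^\perp$ maps $\Delta(\nn)$ into itself.
\end{prop}
\begin{proof}
The natural module splits under $\kk$ as $\CC^6\oplus\CC^3\oplus U$, where $\CC^3$ has weights $0,\pm\eps_0$. Identify $\gG$ with its exterior square. By Lemma \ref{H}, a root of $\nn$ not orthogonal to $\Delta'$ is $\lambda\pm\eps_i$, with $\lambda$ a weight of $U$. Let $V\subset U$ be the simple $\kk$-submodule containing $\lambda$. Then $V\wedge\CC^6\subset\nn$. In particular $V$ is isotropic; let $V^*\subset U$ be spanned by the opposite weight vectors.

We must show that the simple $\kk$-module $V\wedge\CC^3$ lies in $\nn$. Suppose not. Then its root vectors are injective on $N$.

\emph{Step 1.} We have $E=x_1(\CC^3\oplus U)\oplus x_2(\CC^3\oplus U)$, where $x_a(w)$ is a suitable multiple of the wedge of $w$ with a fixed vector of weight $\eps_a$. On $N$,
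\[
[x_1(w),x_2(w')]=(w,w'),\qquad[x_a(w),x_a(w')]=0 .
\]
The commuting operators $x_a(V)$ are locally nilpotent. Let $N_0\neq0$ be their common kernel. By the usual structure theorem for Weyl algebras,
\[
N=S\big(x_1(V^*)\oplus x_2(V^*)\big)\otimes N_0,
\]
compatibly with $\kk'$. The spaces $x_a(\CC^3)$ and $V\wedge\CC^3$ preserve $N_0$. They commute on $N_0$, since their bracket lies in $x_a(V)$.

\emph{Step 2.} Let $w_c,w^c$ be dual weight bases of $\CC^3$, and let $v_j,v^j$ be dual weight bases of $V,V^*$. On $N_0$ define
\[
S_{j,a}=\sum_c(v_j\wedge w_c)\,x_a(w^c),\qquad q_a=\sum_cx_a(w_c)x_a(w^c).
\]
The operators $q_1,q_2$ commute with $\kk'$ and are the nilpotent generators of a copy of $\sL(2)$. By Lemma \ref{coinv} they are locally nilpotent.

The operator $R_a(p\otimes u)=\sum_jx_1(v^j)p\otimes S_{j,a}u$ commutes with $\kk'$ and raises the degree of $p$. So it is locally nilpotent on $N$. The coefficient of $x_1(v^1)^t$ in $R_a^t(1\otimes u)$ is $S_{1,a}^tu$. Hence $S_{1,1}$ and $S_{1,2}$ are locally nilpotent on $N_0$.

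\emph{Step 3.} The operators $\xi_c=v_1\wedge w_c$ commute and are injective. Let $I$ be an associated prime of $N_0$ over the polynomial ring in the $\xi_c$; it contains no $\xi_c$. Let $F$ be its residue field. Localize at $I$ the submodule of $N_0$ killed by $I$. We obtain a non-zero module over the Weyl algebra of $x_1(F^3)\oplus x_2(F^3)$. On it, $q_1$, $q_2$, $x_1(w)$ and $x_2(w)$ are locally nilpotent, where $w=\sum\xi_cw^c\in F^3\setminus\{0\}$.

Two operators whose commutator is a non-zero scalar cannot both be locally nilpotent. So $(w,w)=0$, and $x_1(w),x_2(w)$ have a non-zero common kernel. Choose $w'\perp w$ with $(w',w')\ne0$. The $x_a(w')$ preserve this kernel, and $q_a$ acts on it as $x_a(w')^2/(w',w')$. Thus $x_1(w')$ and $x_2(w')$ are both locally nilpotent there, a contradiction.
\end{proof}

\section{Construction of modules}\label{constr}

\subsection{An exceptional $\so(9)$-module}

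The construction uses the dual pair $(\so(9),\sL(2))$ \cite{H} and twisted localization as in \cite{Ma}. The module $A$ below is built from the cuspidal local system on the nilpotent cone of $\sL(2)$ \cite{L}. Its half-integral $\so(3)$-types parallel those of the minimal representations of the covers of $SO(3,q)$; cf.\ \cite{V}.

\begin{prop}\label{nine}
Let $\kk_0\subset\so(9)$ be the root subalgebra with roots $\pm\eps_0$. There is a simple module $L$, of finite type over $\kk_0$, with $\so(9)[L]=\kk_0$. The $\eps_0$-coordinates of its weights lie in $\frac12+\ZZ$.
\end{prop}
\begin{proof}
The Weyl algebra $\WW_d$ of $\CC^d\otimes\CC^2$ contains commuting copies of $\so(d)$ and $\sL(2)$. As $\WW_9=\WW_3\otimes\WW_6$, a $\WW_3$-module $A$ and a $\WW_6$-module $B$ give an $\so(9)$-module $(A\otimes B)^{\sL(2)}$.

\emph{The module $A$.} Realize $\WW_3$ by differential operators in $a,b,c$, and put $q=b^2-ac$. Then $\sL(2)$ is spanned by $q$, $\square=\partial_b^2-4\partial_a\partial_c$ and $\deg+\frac32$. The root vectors of $\so(3)$ are $a\partial_b+2b\partial_c$ and $c\partial_b+2b\partial_a$. Put $\mathcal F=a^{1/2}\CC[a^{\pm1},b,c]$, and let $w$ be the class of $a^{1/2}/q$ in $\mathcal F[q^{-1}]/\mathcal F$. For homogeneous $f$,
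\[
\square(f/q)=(\square f)/q+(2-4\deg f)f/q^2 .
\]
It follows that $\sL(2)$ kills $w$. The first root vector of $\so(3)$ kills $w$, and the second acts by
\[
w\mapsto ba^{-1/2}/q\mapsto-a^{-3/2}\equiv0 .
\]
So $w$ generates a two-dimensional $\so(3)$-module $\tau$.

Put $A=\WW_3\tau$. It is locally finite over $\so(3)\oplus\sL(2)$. The symbols of $\sL(2)$ generate the $\so(3)$-invariants of $S(\CC^3\otimes\CC^2)$, and they kill $\mathrm{gr}\,A$. By Hilbert's finiteness theorem for covariants, $A$ has finite $\so(3)$-multiplicities.

\emph{The module $B$.} Realize $\WW_6$ by differential operators on $3\times2$ matrices, with $\sL(2)$ acting by column operations. Let $D_1,D_2,D_3$ be the $2\times2$ minors. Choose $\mu\in\CC^3$ with $\mu_i\notin\ZZ$ and $\mu_1+\mu_2+\mu_3\notin\ZZ$, and put
\[
B=D^\mu\,\CC[\mathrm{Mat}_{3\times2}][D_1^{-1},D_2^{-1},D_3^{-1}].
\]
Let $T$ be the torus scaling the rows; its Lie algebra is the Cartan subalgebra of $\so(6)$, up to a shift. The set $D_1D_2D_3\ne0$ is one orbit of $T\times SL(2)$. Hence $B$ has finite multiplicities over $\mathrm{Lie}\,T\oplus\sL(2)$.

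The root vectors of $\so(6)$ are the row operations, the multiplications by the $D_i$, and the corresponding minors in the partial derivatives. They send $D^\nu$ to another such monomial, with coefficient $\pm\nu_i$, $1$ and $\nu_i(\nu_1+\nu_2+\nu_3+1)$ respectively. The last is Cayley's identity. So the $D^\nu$, $\nu\in\mu+\ZZ^3$, span a cuspidal $\so(6)$-module $B_0\subset B^{\sL(2)}$.

\emph{The module $L$.} It follows that $(A\otimes B)^{\sL(2)}$ has finite $\kk_0$-multiplicities and contains $\tau\otimes B_0$. Let $L$ be a simple quotient of the submodule generated by $\tau\otimes D^\mu$. It contains $\tau\otimes B_0$. This gives the assertion on weights, and shows that no root vector of $\so(6)$ lies in $\so(9)[L]$.

The remaining components of $\so(9)/\kk_0$ are the $V_{\eps_0+\lambda}$, $\lambda=\pm\eps_1,\pm\eps_2,\pm\eps_3$. Suppose that $V_{\eps_0+\lambda}\subset\so(9)[L]$, and take $\lambda'\ne\pm\lambda$. Then $V_{\eps_0+\lambda'}\not\subset\so(9)[L]$, because the bracket of these two spaces contains $e_{\lambda+\lambda'}$. Apply Lemma \ref{quad} with $\nn'=V_{\eps_0+\lambda}$, $\alpha_1=\eps_0+\lambda'$ and $\alpha_2=\lambda-\lambda'$. It gives a contradiction.
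\end{proof}

\subsection{Induction}

The following is the construction of \cite[Theorem 4.3]{PSZ}, adapted to the case where $\kk\cap\pp$ is parabolic in $\kk$ but need not be a Borel subalgebra.

\begin{prop}\label{ind}
Let $H\in\hh$ be integral on $\Delta$ and non-positive on $\Delta^+(\kk)$. Put $\mm=C(H)$ and $\kk_0=\kk\cap\mm$. Let $L$ be a simple $\mm$-module of finite type over $\kk_0$, with $\mm[L]=\kk_0$, whose weights are integral for $\kk$. Then there is a simple $\gG$-module $M$, of finite type over $\kk$, with
\[
\gG[M]=\kk\oplus\bigoplus_{\alpha\ \mathrm{singular},\ \alpha(H)>0}V_\alpha .
\]
\end{prop}
\begin{proof}
Let $\pp$ be the sum of the non-negative eigenspaces of $\ad H$. Let $B\subset P\subset G$ be a Borel subgroup and the parabolic subgroup with Lie algebra $\pp$, and let $q:G/B\to G/P$ be the projection. Let $K$ be the simply connected group of $\kk_{ss}$. The stabilizer $P_K$ of the base point of $G/P$ contains the negative Borel subgroup. So the orbit $Q=K/P_K$ is closed, and $q^{-1}(Q)=K\times_{P_K}P/B$ is smooth and closed.

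View $H$ as a weight, and twist $L$ by the character $-mH$, where $m$ is large and divisible. By \cite{BB}, the result is the space of sections of a simple twisted $D$-module on $P/B$ with dominant twist. This $D$-module is $P_K$-equivariant, by the integrality assumption. Induce it to $q^{-1}(Q)$, and let $\mathcal M$ be its direct image on $G/B$. By Kashiwara's equivalence $\mathcal M$ is simple. For large $m$ its twist is dominant, so $M=\Gamma(G/B,\mathcal M)$ is simple or zero.

Filter $\mathcal M$ by the order of normal derivatives. This gives a $\kk$-stable filtration $M_j$ of $M$. The quotient $M_j/M_{j-1}$ embeds into the sections of the homogeneous bundle on $Q$ with fibre
\[
L\otimes\CC_{-mH}\otimes\det\big(\gG/(\kk+\pp)\big)\otimes S^j\big(\gG/(\kk+\pp)\big),
\]
with equality for $j=0$. By the Borel--Weil theorem $M_0\ne0$ for large $m$. Moreover, the multiplicity of $V(\mu)$ in $M_j/M_{j-1}$ is at most that of the $\kk_0$-module of highest weight $\mu$ in the fibre. For a constant $c$, the eigenvalues of $H$ on the $j$-th fibre lie in $c-j-\ZZ_{\ge0}$. Hence $M$ has finite type over $\kk$, and its $\kk$-highest weights satisfy $\mu(H)\in c-\ZZ_{\ge0}$.

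Let $\alpha$ be singular. If $\alpha(H)>0$, the last bound shows that a power of $e_\alpha$ kills each $\kk$-highest vector. So $e_\alpha\in\gG[M]$.

If $\alpha(H)<0$, then $e_\alpha$ defines a non-zero section $s$ of the normal bundle of $Q$. For $0\ne u\in M_0$, the image of $e_\alpha^tu$ in $M_t/M_{t-1}$ is $s^tu$ up to sign. This is non-zero, so $e_\alpha\notin\gG[M]$.

If $\alpha(H)=0$, then $V_\alpha\subset\pp$, and the vector field of $e_\alpha$ on $G/P$ vanishes along $Q$. So $e_\alpha$ acts fibrewise on $M_0$. At the base point it acts as it does on $L$, that is, injectively. Since some section is non-zero at the base point, again $e_\alpha\notin\gG[M]$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\emph{Necessity.} Let $M$ be simple of finite type with $\gG[M]=\lL$. By Proposition \ref{nec} the cone condition holds, apart from the exception allowed for $E_8$. The algebra $\sS+\hh$ acts on the $\kk$-highest vectors of $M$, with finite-dimensional weight spaces and injective root vectors. These root vectors are then bijective on all submodules and subquotients. So a simple subquotient is cuspidal, which gives the centralizer condition. The short root condition follows from Lemma \ref{H}(b) and Propositions \ref{F4} and \ref{B}.

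\emph{Sufficiency.} Take $H$ and $\mm$ as in Lemma \ref{H}. A singular root lies in $\Delta(\nn)$ if and only if it is positive on $H$. If $\lL$ is not critical, let $L$ be a cuspidal $\mm$-module with trivial action of the centre. Its weights are orthogonal to $\Delta(\kk)$, and Proposition \ref{ind} gives $\gG[M]=\lL$.

Let $\lL$ be critical. Then $\gG$ is of type $B$, and the short roots of $\kk$ generate a factor $\so(2a+1)$, $a\ge1$. Let $\eps_0$ be its short simple root. Define $H'$ by replacing the $\eps_0$-coordinate of $H$ with $0$. It is still non-positive on $\Delta^+(\kk)$. The algebra $\mm'=C(H')$ has a factor $\so(9)$ in place of $\so(7)$, and $\kk\cap\mm'$ has roots $\pm\eps_0$.

We claim that a singular root $\alpha$ lies in $\Delta(\nn)$ if and only if $\alpha(H')>0$. If $a\ge2$, no singular root involves $\eps_0$, and there is nothing to prove. If $a=1$, we must consider $\alpha=\eps_0+\lambda$ with $\lambda$ short. Here
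\[
\alpha(H)<\alpha(H')=\lambda(H).
\]
So $\alpha\in\Delta(\nn)$ implies $\alpha(H')>0$. Conversely, if $\lambda(H)>0$, the singular root $\lambda+\eps_1$ lies in $\Delta(\nn)$. The short root condition gives $\lambda\in\Delta(\nn)$, and hence $\alpha\in\Delta(\nn)$.

Let $L$ be the tensor product of the module of Proposition \ref{nine} with cuspidal modules over the other factors of $\mm'$. Let the centre of $\mm'$ act by half the sum of the positive short roots of $\kk$ other than $\eps_0$. The weights of $L$ are then integral for $\kk$. Proposition \ref{ind}, applied to $H'$, gives $\gG[M]=\lL$. \hfill$\Box$

\section{The algebra $E_8$}\label{e8}

It is conjectured in \cite[Section 1]{M} that in $E_8$ too the failure of the cone condition produces an $\lL$-infinite weight. By \cite[Definition 4.1]{M}, such a weight is the common value of a relation, and is a positive combination of pairwise strongly orthogonal roots of $\nn$.

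\begin{prop}
Some root subalgebra of $E_8$ fails the cone condition and has no $\lL$-infinite weight.
\end{prop}
\begin{proof}
Take orthogonal vectors $f_a,f_b,f_c,f_d,f_0,f_1,f_2,f_3$ of squared length $\frac12$. The roots of $E_8$ are the $\pm2f_i$ and the $\sum_{i\in I}\pm f_i$. Here $I$ is $abcd$, $0123$, or a union $I'\cup I''$ with $(I',I'')$ in one of
\[
\{ab,cd\}\times\{12,03\},\qquad\{ac,bd\}\times\{13,02\},\qquad\{ad,bc\}\times\{23,01\}.
\]
Let $\Delta^+(\kk)=\{2f_a,2f_b,2f_c,2f_d,2f_0\}$, and let $\Delta(\nn)$ consist of
\[
2f_1,\ 2f_2,\ 2f_3,\quad\pm f_a\pm f_b+f_1+f_2,\quad\pm f_c\pm f_d+f_1+f_2,\quad\pm f_0+f_1\pm f_2+f_3 .
\]
This defines a subalgebra. Let $H$ take the values $-2,-2,-2,-2,-3,3,1,1$ on the eight vectors. Then $H\ge0$ on $\Delta(\nn)$ and $H\le0$ on $\Sigma$. Equality holds only for
\begin{align*}
\beta_1&=f_a+f_b+f_1+f_2,&\beta_2&=f_c+f_d+f_1+f_2,&\beta_3&=f_0+f_1-f_2+f_3,\\
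\alpha_1&=f_a+f_c+f_1+f_3,&\alpha_2&=f_b+f_d+f_1+f_3,&\alpha_3&=f_0+f_1+f_2-f_3 .
\end{align*}
So every relation involves only these six roots. Up to a scalar, the only linear dependence among them is $\alpha_1+\alpha_2+\alpha_3=\beta_1+\beta_2+\beta_3$. Thus relations exist, and each of them involves both $\beta_1$ and $\beta_2$. But $\ip{\beta_1}{\beta_2}=1$.
\end{proof}

\end{document}
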